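\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\title{Picard and Albanese 1-motives through monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
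\maketitle

\begin{abstract}
Barbieri-Viale and Srinivas attached four algebraically defined 1-motives to
an $n$-dimensional variety in characteristic zero, and proved that they
realize $H^1$, $H_1$, $H^{2n-1}$ and $H_{2n-1}$. We give a short proof of
this theorem, with integral coefficients and over any field of
characteristic zero. The Hodge, \'etale and De Rham realizations, and the
comparisons between them, are all read off from one homomorphism of complex
Lie groups, the monodromy of logarithmic connections of rank one. No
extension class is computed.
\end{abstract}

{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

Deligne \cite[10.1.3]{D} showed that a 1-motive over $\C$ carries the same
information as a torsion free, graded polarizable mixed Hodge structure of
type $\{(0,0),(0,-1),(-1,0),(-1,-1)\}$. Such structures occur in the
cohomology of algebraic varieties, and he conjectured \cite[10.4.1]{D} that
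the resulting 1-motives can be constructed by algebraic geometry alone.

\subsection*{The conjecture}

In degrees $1$ and $2n-1$ the conjecture is the main theorem of \cite{BS}.

\begin{thm}[Barbieri-Viale and Srinivas]\label{main}
Let $X$ be a variety of dimension $n$ over a field $k$ of characteristic
zero. The algebraically defined 1-motives over $k$ of
Definitions~\ref{defplus}, \ref{defminus} and~\ref{defalb} realize the
following groups:
\[
\begin{array}{lcl}
\Pic^+(X)&\qquad&H^1(X,\Z(1))\\
\Pic^-(X)&&H_{2n-1}(X,\Z(1-n))\\
\Alb^+(X)&&H^{2n-1}(X,\Z(n))/{\rm torsion}\\
\Alb^-(X)&&H_1(X,\Z)/{\rm torsion}.
\end{array}
\]
This holds for the mixed Hodge structures given by any embedding $k\to\C$,
for the \'etale groups with $\hat\Z$-coefficients as $\Gal(\bar k/k)$-modules,
and for the De Rham groups as filtered $k$-vector spaces. The isomorphisms
respect comparison isomorphisms and weights. The 1-motives, together with
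these isomorphisms, are independent of all choices and commute with
extension of $k$.
\end{thm}

Curves were treated by Deligne \cite[\S10.3]{D}. Ramachandran \cite{R}
independently obtained the Hodge realizations of $\Pic^+$ and $\Alb^-$.

The proof in \cite{BS} consists of six computations, three for each Picard
1-motive. The Hodge computations identify a cycle map with an extension class
of mixed Hodge structures. The \'etale ones use Kummer theory and finiteness
of N\'eron--Severi groups, and the De Rham ones determine the universal vector
extension step by step along the weight filtration. Mixed Hodge modules enter
through a duality statement, and Murre's criterion through the Picard
functors. Later work reaches all degrees, in general up to isogeny, with
larger tools: \cite{BRS} compares extension classes by means of mixed Hodge
complexes (see also \cite{R2}), while \cite{BK} and \cite{V} use Voevodsky's
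motives.

\subsection*{The results}

We prove Theorem~\ref{main} without any of these ingredients. The idea is
already visible for the complement $U$ of a normal crossing divisor $D$ in a
smooth proper complex variety $P$. Here the 1-motive is $[L\to\Pic^0(P)]$,
where $L$ consists of the algebraically trivial divisors supported on $D$.
Let $E$ be the group of line bundles in $\Pic^0(P)$ with an integrable
logarithmic connection. Then $\Lie E=H^1_{DR}(U)$, and monodromy gives an
exact sequence
\[
0\to L\to E(\C)\xrightarrow{\ \rho\ }H^1(U,\C^*)
\]
in which the derivative of $\rho$ is the De Rham--Betti comparison.

The Hodge realization is $\exp^{-1}(L)\subset\Lie E$, so it is the kernel
$H^1(U,\Z(1))$ of $H^1(U,\C)\to H^1(U,\C^*)$. Its complexification is then
$\Lie E$, and this forces $E$ to be the universal vector extension, which
gives the De Rham realization. Evaluating $\rho$ at the points $\exp(t/m)$
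gives the \'etale realization. The comparisons are built into the argument.

Section~\ref{plus} does this for simplicial $U$, which settles $\Pic^+$. In
Section~\ref{minus} we apply the same result to a mapping cone and use the
class of the diagonal, which settles $\Pic^-$. The Albanese 1-motives follow
by Cartier duality.

Much is borrowed. The four 1-motives, the group $E$, and the plan of
embedding $H_{2n-1}(X)$ in a relative $H^1$ come from \cite{BS}; the use of
connections goes back to \cite{MM} and \cite[\S10.3]{D}. For one smooth
variety the sequence above is the rank one Riemann--Hilbert correspondence of
\cite{DD}, and it appears in this form in Budur--Wang \cite[\S2]{BW}. Cones
are used for relative cohomology in \cite[\S6.3]{D} and \cite{BRS}, and
duality through the diagonal is taken from \cite{Sp}. Representability by
affine descent is Oort's argument \cite[17.4]{O}; it is mentioned in the
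appendix of \cite{BS}, and our version is close to \cite[Theorem~3.2]{R}. What
we have not found elsewhere is the deduction of the three realizations from
$\rho$. No result of \cite{BS}, and no known case of Theorem~\ref{main}, is
assumed.

\section*{Notations}

The field $k$ has characteristic zero. Until Section~\ref{rational} we assume
that it can be embedded in $\C$. Varieties are separated, reduced and of
finite type, possibly reducible. Singular (co)homology is that of the complex
points, with integral coefficients unless others are shown, and
$\Z(1)=2\pi i\Z$.

We never use degeneracy maps, so a \emph{simplicial} scheme is only required
to have face maps $d_i$. Forgetting degeneracies does not change cohomology.

\section{Preliminaries on 1-motives}

A 1-motive $M=[L\xrightarrow{u}G]$ over $k$ consists of a semi-abelian
variety $G$, a free $\Z$-module $L$ of finite rank with continuous Galois
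action, and an equivariant homomorphism $u:L\to G(\bar k)$. We recall its
realizations from \cite[\S10.1]{D}.

\subsection{Hodge realization}

Over $\C$ put
\[
T_\Z(M)=\{(x,t)\in L\times\Lie G\mid u(x)=\exp t\}.
\]
The weight filtration has $W_{-1}=H_1(G)$, and $W_{-2}$ is $H_1$ of the
maximal torus of $G$. The only nontrivial step of the Hodge filtration is
$F^0=\ker(T_\Z(M)\otimes\C\to\Lie G)$. This functor to mixed Hodge structures
is fully faithful \cite[10.1.3]{D}.

\subsection{\'Etale realization}

This is the Galois module $\hat T(M)=\varprojlim T_m(M)$, where
\[
T_m(M)=\{(x,g)\in L\times G(\bar k)\mid u(x)=mg\}\big/\{(mx,u(x))\}.
\]
Over $\C$ the comparison $T_\Z(M)/m\cong T_m(M)$ is
$(x,t)\mapsto(x,\exp(t/m))$.

\subsection{De Rham realization}

A \emph{vector extension} $[L\xrightarrow{v}E]$ of $M$ is an extension $E$ of
$G$ by a vector group, with a lifting $v$ of $u$. There is a universal one,
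$[L\to G^\natural]$, which maps uniquely to every other. Put
$T_{DR}(M)=\Lie G^\natural$, with $F^0=\ker(\Lie G^\natural\to\Lie G)$.

The exponential of a complex vector group is bijective. Hence over $\C$,
for \emph{every} vector extension,
\begin{equation}\label{lift}
T_\Z(M)=\{(x,t)\in L\times\Lie E\mid v(x)=\exp t\}.
\end{equation}
This gives a map $T_\Z(M)\otimes\C\to\Lie E$, natural in $E$. For
$E=G^\natural$ it is the comparison isomorphism \cite[10.1.8]{D}.

\subsection{Systems of realizations}

A \emph{system} $H$ over $k$ consists of a filtered $k$-vector space
$H_{DR}$, a $\hat\Z$-module $\hat H$ with Galois action and, for each
$\sigma:\bar k\to\C$, a torsion free mixed Hodge structure $H_\sigma$ with
isomorphisms
\[
H_\sigma\otimes\hat\Z\cong\hat H,\qquad
(H_\sigma\otimes\C,F)\cong(H_{DR}\otimes_\sigma\C,F).
\]
Morphisms are compatible families of maps. Kernels, duals, tensor products
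and Tate twists are formed componentwise. In our examples the weight
filtrations of $\hat H$ and $H_{DR}$ correspond to that of $H_\sigma$, so they
need no separate attention.

\begin{lemma}\label{formal}
Fix $\sigma$. A morphism of systems is determined by its $\sigma$-component,
and is an isomorphism if that component is bijective. If $A\to C$ and $B\to C$
have injective $\sigma$-components with the same image, they induce an
isomorphism $A\cong B$.
\end{lemma}

\begin{proof}
The comparisons carry vanishing and bijectivity from one component to all
the others, and morphisms of mixed Hodge structures are strict. For the last
assertion, apply this to the two projections of $\ker(A\oplus B\to C)$.
\end{proof}

The realizations of a 1-motive form a system $T(M)$. The Cartier dual
satisfies
\begin{equation}\label{cartier}
T(M^\vee)\cong\Hom(T(M),\Z(1))
\end{equation}
by \cite[\S10.2]{D}; see also \cite{Be}.

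For a variety $A$ and a subvariety $B$, the singular, \'etale and De Rham
cohomology groups in degree $i$, modulo torsion, form a system $h^i(A,B)$. We
write $h_i(A,B)$ for its dual. We use the following general properties; see
\cite[\S\S6, 8]{D}, \cite{Hu} and \cite[Part~I]{HM}.
\begin{itemize}
\item[(a)] These systems are functorial and are also defined for simplicial
varieties. They can be computed on proper hypercoverings, and relative
cohomology is the reduced cohomology of the mapping cone. For the complement
of a normal crossing divisor in a smooth proper simplicial variety, the De
Rham component is the hypercohomology of the logarithmic complex, and $F^p$ is
the image of that of $\Omega^{\ge p}$.
\item[(b)] For closed pairs, the K\"unneth decomposition modulo torsion is an
isomorphism of systems.
\item[(c)] If $A$ is smooth and $B$ is smooth and closed of codimension $n$,
the cycle class of $B$ is a morphism of systems $\Z\to h^{2n}(A,A-B)(n)$.
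\end{itemize}

\section{Cohomological Picard 1-motive: $\Pic^+$}\label{plus}

\subsection{Simplicial Picard functors}

A \emph{simplicial pair} $(P,D)$ is a simplicial scheme with smooth proper
components $P_p$, together with normal crossing divisors $D_p\subset P_p$ whose
complements $U_p$ form a simplicial subscheme $U$. For a $k$-algebra $R$,
consider the complexes of Zariski sheaves on $P_R$
\[
\Omega^\bullet=[\cO\xrightarrow{d}\Omega^1\to\Omega^2\to\cdots],\qquad
\Omega^\times=[\cO^*\xrightarrow{d\log}\Omega^1\to\Omega^2\to\cdots],
\]
where $\Omega^i$ denotes forms relative to $R$ with logarithmic poles along
$D$. Thus $H^1_{DR}(U)=\HH^1(P,\Omega^\bullet)$.

As usual $H^1$ classifies torsors. So $H^1(P_R,\cO^*)$ is the group of
\emph{line bundles on $P_R$}: pairs $(\cL,\alpha)$ with $\cL$ a line bundle in
degree $0$ and $\alpha:d_0^*\cL\cong d_1^*\cL$ satisfying
$d_1^*\alpha=d_2^*\alpha\circ d_0^*\alpha$. Likewise $\HH^1(P_R,\Omega^\times)$
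is the group of triples $(\cL,\alpha,\nabla)$, with $\nabla$ an integrable
logarithmic connection for which $\alpha$ is horizontal. Let $\Pic_P$ and
$\Pic^\natural_{P,D}$ be the \'etale sheaves associated with these two functors
of $R$. Sheafifying does not change the points over an algebraically closed
field.

\begin{lemma}\label{rep}
\begin{itemize}
\item[(i)] $\Pic_P$ is a group scheme locally of finite type. Its identity
component $G$ is semi-abelian, and the maximal torus of $G$ is the identity
component of $\ker(G\to\Pic^0(P_0))$.
\item[(ii)] The inverse image $E$ of $G$ in $\Pic^\natural_{P,D}$ is an algebraic
group, an extension of $G$ by the vector group $\HH^1(P,\Omega^{\ge1})$.
\item[(iii)] The maps $f\mapsto1+\eps f$ and $\omega\mapsto\eps\omega$, where
$\eps^2=0$, identify $H^1_{DR}(U)$ with $\Lie E$, and $F^1$ with
$\ker(\Lie E\to\Lie G)$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app}. Being representable, $\Pic_P$ is also the
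associated $fpqc$-sheaf, which is the one used in \cite{BS}.

\subsection{Definition of $\Pic^+$}

Let $\delta$ be a divisor on $(P_0)_{\bar k}$, supported on $D_0$, with
$d_0^*\delta=d_1^*\delta$. Then $\cO(\delta)$ is a line bundle on $P_{\bar k}$,
trivialized over $U_{\bar k}$ by the section $1$. The exterior derivative is a
logarithmic connection on it, with residue $-\delta$. Let $L$ be the group of
those $\delta$ for which $\cO(\delta)$ lies in $G$, and put
\[
u(\delta)=\cO(\delta)\in G(\bar k),\qquad
v(\delta)=(\cO(\delta),d)\in E(\bar k).
\]
Both maps are Galois equivariant, and the residue shows that $v$ is
injective.

\begin{defn}\label{defplus}
Put $M(P,D)=[L\xrightarrow{u}G]$. For a variety $X$, choose a simplicial pair
such that $U$ is a proper hypercovering of $X$ (see \cite[\S6.2]{D}), and put
$\Pic^+(X)=M(P,D)$.
\end{defn}

For the rest of this section $(P,D)$ is any simplicial pair and $M=M(P,D)$.
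By construction $[L\xrightarrow{v}E]$ is a vector extension of $M$.

\subsection{Monodromy}

Let $k=\C$. The horizontal frames of a triple $(\cL,\alpha,\nabla)$ form a
$\C^*$-torsor on $U^{\rm an}$. Taking its class gives a homomorphism
\[
\rho:E(\C)\to H^1(U,\C^*)=\Hom(H_1(U),\C^*).
\]
The target is a complex Lie group with Lie algebra $H^1(U,\C)$.

\begin{lemma}\label{key}
The homomorphism $\rho$ is holomorphic, its derivative is the comparison
isomorphism $H^1_{DR}(U)\cong H^1(U,\C)$, and its kernel is $v(L)$.
\end{lemma}

\begin{proof}
A 1-cycle of $U$ is a finite combination of paths in $U_0$ and points of
$U_1$. The monodromy along it is a product of parallel transports along these
paths and of values of $\alpha^{\pm1}$ at these points. In a family of triples
this product depends holomorphically on the parameters and commutes with base
change. Since $E$ carries a tautological family \'etale locally, $\rho$ is
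holomorphic, and on $\C[\eps]$-points it is again given by horizontal frames.

By the Poincar\'e lemma, the complex $\Omega^\times$ for $R=\C[\eps]$ becomes a
resolution of the constant sheaf $\C[\eps]^*$ on $U^{\rm an}$, and taking
horizontal frames is the restriction map
\[
\HH^1(P_{\C[\eps]},\Omega^\times)\to H^1(U,\C[\eps]^*).
\]
The $\eps$-part of this resolution is $\C\to\Omega^\bullet$. So the derivative
of $\rho$ is the restriction
$\HH^1(P,\Omega^\bullet)\to\HH^1(U^{\rm an},\Omega^\bullet)=H^1(U,\C)$, which
is the comparison isomorphism by definition.

The triple $v(\delta)$ has the horizontal frame $1$, so it lies in $\ker\rho$.
Conversely, a triple in $\ker\rho$ has a horizontal frame $s$ on $U_0^{\rm an}$
with $\alpha(d_0^*s)=d_1^*s$. Take a polydisc in which $D_0$ is
$z_1\cdots z_r=0$ and $\cL$ has a frame $e$. The connection form is closed and
logarithmic, so
\[
\nabla e=\Big(\sum a_j\frac{dz_j}{z_j}+dh\Big)e
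\]
with $a_j$ constant and $h$ holomorphic. Then $s$ is a constant multiple of
$\exp(-h)\prod z_j^{-a_j}\,e$. As $s$ is single valued, the $a_j$ are integers.
Thus $s$ is meromorphic, with divisor $\delta$ supported on $D_0$, and
$1\mapsto s$ is a horizontal isomorphism $\cO(\delta)\cong\cL$, algebraic by
GAGA. Since $\alpha$ is an isomorphism on all of $P_1$ and carries $d_0^*s$ to
$d_1^*s$, we have $d_0^*\delta=d_1^*\delta$, and the triple is
$(\cO(\delta),d)$. Its line bundle lies in $G$, so $\delta\in L$.
\end{proof}

From now on we identify $\Lie E$ with $H^1(U,\C)$. Homomorphisms of Lie groups
commute with exponentials, so for $t\in\Lie E$ and $a\in H_1(U)$
\begin{equation}\label{exp}
\rho(\exp t)(a)=\exp\langle t,a\rangle .
\end{equation}

\subsection{Hodge realization of $\Pic^+$}

\begin{prop}\label{hodge}
Let $k=\C$. In the description \eqref{lift}, the map $(\delta,t)\mapsto t$ is an
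isomorphism of mixed Hodge structures
$\theta:T_\Z(M)\to H^1(U,\Z(1))$.
\end{prop}

\begin{proof}
Since $v$ is injective with image $\ker\rho$, the map identifies $T_\Z(M)$ with
$\{t\mid\rho(\exp t)=1\}$. By \eqref{exp} this is
$\Hom(H_1(U),2\pi i\Z)=H^1(U,\Z(1))$. On both sides $F^0$ is
$\ker(\Lie E\to\Lie G)$.

It remains to compare weights, for which we use rational coefficients. The
exact sequences of mixed Hodge structures
\[
0\to H^1(P)\to H^1(U)\to H^2_{D_0}(P_0),\qquad
0\to H^1(\pi_0(P))\to H^1(P)\to H^1(P_0)
\]
show that $W_1H^1(U)=H^1(P)$ and $W_0H^1(U)=\ker(H^1(P)\to H^1(P_0))$. Now
$\theta$ is natural in the simplicial pair. Apply it to $(P,\emptyset)$, whose
1-motive is $G$, and to $P_0$ placed in degree zero with nothing above it,
whose 1-motive is $\Pic^0(P_0)$. It then identifies
$H_1(G)\to H_1(\Pic^0(P_0))$ with $H^1(P)(1)\to H^1(P_0)(1)$. The sources of
these two maps are the two $W_{-1}$. By Lemma~\ref{rep}(i), their kernels are
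the two $W_{-2}$.
\end{proof}

We shall need to recover $\delta$ from $t$. Let $\D$ be a small disc transverse
to $D_0$ at a smooth point of a component $C$. The residue along $C$ is a
homomorphism $E\to\mathbb G_a$. Its value at $\exp t$ is therefore the value
of its derivative at $t$, that is, the residue of the De Rham class $t$. For
$(\delta,t)\in T_\Z(M)$ this gives
\begin{equation}\label{res}
\operatorname{mult}_C(\delta)=\pm\frac1{2\pi i}\langle t,\partial\D\rangle .
\end{equation}
Here and below, $\pm$ is a sign that depends only on conventions.

\subsection{\'Etale realization of $\Pic^+$}

Let $(\delta,\cL)$ represent an element of $T_m(M)$, and choose an isomorphism
$\cL^{\otimes m}\cong\cO(\delta)$ on $P_{\bar k}$. The $m$-th roots in $\cL$ of
the section $1$ form a $\mu_m$-torsor on $U_{\bar k}$. Its class does not depend
on the isomorphism, since $H^0(P_{\bar k},\cO^*)$ is a product of copies of the
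divisible group $\bar k^*$. The class is trivial for
$(m\delta,\cO(\delta))$. We obtain Galois equivariant homomorphisms
\[
\kappa_m:T_m(M)\to H^1_{\et}(U_{\bar k},\mu_m).
\]

\begin{prop}\label{etale}
The $\kappa_m$ define an isomorphism
$\hat T(M)\cong H^1_{\et}(U_{\bar k},\hat\Z(1))$. For every embedding
$\bar k\to\C$ it corresponds to $\theta\otimes\hat\Z$.
\end{prop}

\begin{proof}
Extend scalars to $\C$. Let $(\delta,t)\in T_\Z(M)$, with $t\in\Lie E$, and
write $\exp(t/m)=(\cL,\nabla)$. The image of $(\delta,t)$ in $T_m(M)$ is
$(\delta,\cL)$. Since $\exp t=v(\delta)$, we can choose
$\cL^{\otimes m}\cong\cO(\delta)$ to be horizontal, and then the $m$-th roots of
$1$ are horizontal frames of $\cL$. Thus, inside
$H^1(U,\mu_m)\subset H^1(U,\C^*)$,
\[
\kappa_m(\delta,\cL)=\rho(\exp(t/m)).
\]
By \eqref{exp} this is $a\mapsto\exp(\langle t,a\rangle/m)$, the reduction
modulo $m$ of $t\in H^1(U,\Z(1))$. So the $\kappa_m$ are compatible, and their
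limit is the isomorphism $\theta\otimes\hat\Z$.
\end{proof}

\subsection{De Rham realization of $\Pic^+$}

The universal property gives a homomorphism $\phi:G^\natural\to E$ over $k$,
compatible with the maps from $L$ and to $G$.

\begin{prop}\label{derham}
The map $\Lie\phi:T_{DR}(M)\to H^1_{DR}(U)(1)$ is a filtered isomorphism. For
every embedding $k\to\C$ it corresponds to $\theta\otimes\C$.
\end{prop}

\begin{proof}
Over $\C$, the composite $T_\Z(M)\otimes\C\to\Lie G^\natural\to\Lie E$ is
$\theta\otimes\C$, because \eqref{lift} is natural in $E$. The first arrow is
the comparison isomorphism, so the second is bijective. It commutes with the
projections to $\Lie G$, so it identifies the two $F^0$.
\end{proof}

Together, the three propositions prove the following.

\begin{thm}\label{thmplus}
For every simplicial pair, $T(M(P,D))\cong h^1(U)(1)$. In particular
$T(\Pic^+(X))\cong h^1(X)(1)$.
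\end{thm}

\section{Homological Picard 1-motive: $\Pic^-$}\label{minus}

Let $X$ have pure dimension $n\ge1$; for $n=0$ the groups in question vanish
and we put $\Pic^-(X)=0$. Choose a resolution $f:\tilde X\to X$ which is an
isomorphism outside a nowhere dense closed subset $S$, for instance the
singular locus. Choose a smooth compactification $\bar X$ of $\tilde X$, with
boundary $Y$. We require that $Y$ and the closure of $\tilde S=f^{-1}(S)$ be
divisors whose union has normal crossings. Let $Z$ be the union of those
irreducible components of $\tilde S$ that are proper over $k$. Then $Z$ is
closed in $\bar X$ and $Z\cap Y=\emptyset$.

\subsection{Relative Picard functor}

Let $\Pic(\bar X,Y)$ be the sheaf associated with the functor of line bundles
on $\bar X$ trivialized along $Y$. We express it through a cone.

Let $Y^{[p]}$ be the $p$-th fibre power over $\bar X$ of the normalization of
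$Y$, so that $Y^{[0]}=\bar X$. In local \'etale coordinates it is a disjoint
union of coordinate subspaces, hence smooth. Put
\[
P_p=Y^{[p]}\sqcup\Spec k,\qquad D_0=Z,\qquad D_p=\emptyset\quad(p>0).
\]
On $Y^{[p]}$ the faces $d_0,\dots,d_{p-1}$ are the projections, and $d_p$ maps
to the extra point. All faces preserve the extra point. Since
$Z\cap Y=\emptyset$, this is a simplicial pair.

\begin{lemma}\label{cone}
For this pair, $\Pic_P=\Pic(\bar X,Y)$ and $h^1(U)=h^1(\bar X-Z,Y)$.
\end{lemma}

\begin{proof}
Twisting by a line bundle from $R$, we may assume that a given line bundle
$(\cL,\alpha)$ on $P_R$ is trivialized at the extra point. The cocycle
condition makes $\alpha$ the identity there. What remains of $\alpha$ is a
trivialization of $\cL$ on $Y^{[1]}_R$ whose two pull-backs to $Y^{[2]}_R$ agree.
This is the same as a trivialization on $Y_R$, because $\cO_Y$ is the equalizer
of $\cO_{Y^{[1]}}\rightrightarrows\cO_{Y^{[2]}}$. The latter is checked monomial
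by monomial for coordinate hyperplanes, and is preserved by flat base change.
So the two functors differ by the factor $\Pic(R)$, which disappears on
sheafifying.

The $Y^{[p+1]}$, $p\ge0$, form a proper hypercovering of $Y$, and $U$ is the cone
of its map to $\bar X-Z$. This gives the second assertion.
\end{proof}

\subsection{Definition of $\Pic^-$}

By Lemmas~\ref{rep} and~\ref{cone}, $\Pic^0(\bar X,Y)$ is semi-abelian and
\[
M:=M(P,D)=[\Div^0_Z(\bar X,Y)\to\Pic^0(\bar X,Y)].
\]
The lattice consists of the divisors $\delta$ over $\bar k$, supported on $Z$,
for which $(\cO(\delta),1)$ lies in $\Pic^0(\bar X,Y)$.
Theorem~\ref{thmplus} gives
\begin{equation}\label{rel}
T(M)\cong h^1(\bar X-Z,Y)(1).
\end{equation}

\begin{defn}\label{defminus}
$\Pic^-(X)$ is the sub-1-motive
\[
[\{\delta\in\Div^0_Z(\bar X,Y)\mid f_*\delta=0\}\to\Pic^0(\bar X,Y)]
\]
of $M$, where $f_*$ is the push-forward of cycles. If $X$ is not
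equidimensional, put $\Pic^-(X)=\Pic^-(X')$, where $X'$ is the union of the
components of dimension $n$.
\end{defn}

\subsection{Realizations of $\Pic^-$}

We recall a consequence of triangulability. Let $A$ be a complex variety of
dimension at most $d$, and $B$ a closed subvariety. Then $H_i(A,B)=0$ for
$i>2d$, and $H_{2d}(A,B)$ is free on the compact $d$-dimensional components of
$A$ not contained in $B$. Indeed, a relative cycle of top dimension is a finite
chain with constant multiplicity along each such component, compact or not.

In particular, over $\C$, the group $H_{2n-2}(Z)$ is the group of divisors
supported on $Z$, and $f_*:H_{2n-2}(Z)\to H_{2n-2}(S)$ is the push-forward of
cycles.

\begin{lemma}\label{dual}
There is an isomorphism of systems
\[
\gamma:h_{2n-1}(\tilde X,Z)(1-n)\to h^1(\bar X-Z,Y)(1).
\]
Over $\C$ the group $H_{2n-1}(\tilde X,Z)$ is torsion free, and the element
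$(\delta,t)$ of $T_\Z(M)$ corresponding to $\gamma(c)$ has
$\delta=\pm\partial c\in H_{2n-2}(Z)$.
\end{lemma}

\begin{proof}
Let $\Delta\subset\bar X^2$ be the diagonal and $\tau$ its class in
$h^{2n}(\bar X^2,\bar X^2-\Delta)(n)$. Neither $Y\times\tilde X$ nor
$(\bar X-Z)\times Z$ meets $\Delta$, so there is an inclusion of pairs
\[
(\bar X-Z,Y)\times(\tilde X,Z)\subset(\bar X^2,\bar X^2-\Delta).
\]
Let $\gamma$ be the K\"unneth component of type $(1,2n-1)$ of the restriction
of $\tau$. It is a morphism of systems by (a), (b) and (c). By
Lemma~\ref{formal}, what remains is topology over $\C$, where we omit twists.

There $\gamma$ is the slant product with $\tau$:
$\langle\gamma(c),a\rangle=\pm\langle\tau,a\times c\rangle$. The duality theorem
\cite[Theorem~6.2.17]{Sp} says that, for a compact polyhedral pair $(A,B)$ in
the oriented manifold $\bar X$, this slant product is an isomorphism
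\[
H_q(\bar X-B,\bar X-A)\cong H^{2n-q}(A,B).
\]
Take $B=Y$, and let $A$ be the complement of a small open regular
neighbourhood of $Z$. Then $\bar X-A$ deformation retracts onto $Z$, and
$\bar X-Z$ onto $A$. Hence $H_{2n-1}(\tilde X,Z)\cong H^1(\bar X-Z,Y)$, and an
$H^1$ has no torsion.

Let $\D\subset\tilde X$ be a small disc transverse to $Z$ at a smooth point of a
component $C$. Represent $c$ by a chain, and $\tau$ by a cocycle on $\bar X^2$
that vanishes on chains missing $\Delta$. Since
$\partial(\D\times c)=\partial\D\times c+\D\times\partial c$, we have
\[
\langle\gamma(c),\partial\D\rangle=\pm\langle\tau,\D\times\partial c\rangle .
\]
Up to sign, the right side is the intersection number of $\D$ with
$\partial c$, which is the multiplicity of $C$ in $\partial c$. Now apply
\eqref{res}.
\end{proof}

\begin{thm}\label{thmminus}
For every variety $X$ of dimension $n$,
$T(\Pic^-(X))\cong h_{2n-1}(X)(1-n)$. Moreover, the singular and \'etale
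homology groups of $X$ in degree $2n-1$ are torsion free.
\end{thm}

\begin{proof}
Fix $\sigma:\bar k\to\C$. By excision $H_i(X,X')=0$ for $i>2n-2$, so
Lemma~\ref{formal} lets us assume that $X$ is equidimensional.

By the choice of $Z$ we have $H_i(\tilde S,Z)=0$ for $i\ge2n-2$. Together with
excision for the proper map $f$, this gives
\[
H_{2n-1}(\tilde X,Z)\xrightarrow{\sim}H_{2n-1}(\tilde X,\tilde S)
\xrightarrow{\sim}H_{2n-1}(X,S).
\]
The composite is induced by a morphism of pairs over $k$, so it is an
isomorphism of systems. Using Lemma~\ref{dual} and \eqref{rel} we obtain a
morphism
\[
j:h_{2n-1}(X)(1-n)\to h_{2n-1}(X,S)(1-n)\cong h_{2n-1}(\tilde X,Z)(1-n)
\cong T(M).
\]
As $H_{2n-1}(S)=0$, the homology sequence of $(X,S)$ becomes
\[
0\to H_{2n-1}(X)\to H_{2n-1}(\tilde X,Z)\xrightarrow{f_*\partial}H_{2n-2}(S).
\]
By Lemma~\ref{dual}, $H_{2n-1}(X)$ is torsion free, and so is its \'etale
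counterpart by comparison. By the same lemma, $j_\sigma$ is injective with image
\[
\{(\delta,t)\in T_\Z(M)\mid f_*\delta=0\}=T_\Z(\Pic^-(X)).
\]
Apply Lemma~\ref{formal} to $j$ and to $T(\Pic^-(X))\to T(M)$.
\end{proof}

\section{Albanese 1-motives: $\Alb^+$ and $\Alb^-$}

\begin{defn}\label{defalb}
Put $\Alb^+(X)=\Pic^-(X)^\vee$ and $\Alb^-(X)=\Pic^+(X)^\vee$.
\end{defn}

\begin{cor}\label{alb}
$T(\Alb^+(X))\cong h^{2n-1}(X)(n)$ and $T(\Alb^-(X))\cong h_1(X)$.
\end{cor}

\begin{proof}
Apply \eqref{cartier} to Theorems~\ref{thmminus} and~\ref{thmplus}.
\end{proof}

\section{Rationality questions}\label{rational}

We have worked over $k$ throughout. It remains to remove the choices, and the
assumption that $k$ embeds in $\C$. The following lemma is well known (compare
\cite[\S2]{DP}).

\begin{lemma}\label{ff}
If $k$ embeds in $\C$, the functor $T$ from 1-motives over $k$ to systems is
fully faithful.
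\end{lemma}

\begin{proof}
Fix $\sigma$. The $\sigma$-component of a morphism $T(M)\to T(M')$ comes from a
unique $g:M_\C\to M'_\C$. By Galois equivariance, every conjugate of $g$ under
$\Aut(\C/k)$ induces the same map as $g$ on $\hat T=T_\Z\otimes\hat\Z$, and so
equals $g$. Hence $g$ is defined over $k$. By Lemma~\ref{formal}, $T(g)$ is the
given morphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $k$ embeds in $\C$. Theorems~\ref{thmplus} and~\ref{thmminus} and
Corollary~\ref{alb} give the realizations with all their compatibilities. The
systems that appear there depend only on $X$. So, by Lemma~\ref{ff}, the
1-motives obtained from two sets of choices are related by a unique
isomorphism compatible with these identifications.

The definitions of the 1-motives make sense over any field of characteristic
zero, and they commute with field extension. So do the maps $\kappa_m$, $\phi$,
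$\gamma$ and $j$.

For general $k$, the variety $X$ and any two sets of choices involve countably
many schemes and morphisms of finite type. They are therefore defined over a
countable subfield $k_0$, which embeds in $\C$. The isomorphisms over $k_0$ give
those over $k$: De Rham groups are tensored with $k$, \'etale groups are
unchanged and the Galois action factors through $\Gal(\bar k_0/k_0)$, and each
embedding of $k$ in $\C$ restricts to one of $k_0$. The result does not depend
on $k_0$, since any two such fields lie in a third.
\end{proof}

Lemma~\ref{ff} also makes $\Pic^+$ contravariant for all morphisms, and $\Pic^-$
covariant for morphisms between varieties of equal dimension, in such a way
that the isomorphisms of Theorem~\ref{main} are natural. The dual statements
hold for the Albanese 1-motives.

\appendix
\section{Appendix: Picard functors}\label{app}

We prove Lemma~\ref{rep}, algebraically and over any field of characteristic
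zero. We use two classical facts. The \'etale Picard sheaf of a smooth proper
variety is a group scheme locally of finite type, whose identity component is
an abelian variety \cite[\S\S8.1, 8.2, 8.4]{BLR}. A sheaf which is a torsor over
a scheme under an affine group scheme is representable, by descent of affine
morphisms \cite[\S6.1]{BLR}. Note also that in characteristic zero a surjection
of algebraic groups is smooth, hence is a surjection of \'etale sheaves.

\medskip
(i) The functors $R\mapsto H^0((P_p)_R,\cO^*)$ form a complex of tori. Its
cohomology groups $K^p$ are of multiplicative type. Sheafifying the sequence of
low degree terms of
$H^q((P_p)_R,\cO^*)\Rightarrow H^{p+q}(P_R,\cO^*)$ gives an exact sequence
\[
0\to K^1\to\Pic_P\to\ker(\Pic_{P_0}\to\Pic_{P_1})\to K^2 .
\]
So $\Pic_P$ is a $K^1$-torsor over a closed subgroup scheme of $\Pic_{P_0}$, and
is representable and locally of finite type. The kernel of $G\to\Pic^0(P_0)$
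lies in $K^1$, so its identity component is a torus. The quotient of $G$ by this
torus is finite over an abelian variety, hence is an abelian variety.

\medskip
(ii) Let $V^i$ be the vector group of $\HH^i(P,\Omega^{\ge1})$. By flat base
change, $V^i(R)=\HH^i(P_R,\Omega^{\ge1})$. The sequence
$0\to\Omega^{\ge1}\to\Omega^\times\to\cO^*\to0$ therefore gives an exact
sequence of sheaves
\[
K^0\to V^1\to\Pic^\natural_{P,D}\to\Pic_P\to V^2 .
\]
Neither $K^0$ nor $G$ has a nonzero homomorphism to a vector group. Hence
$0\to V^1\to E\to G\to0$ is exact, and $E$ is representable as a $V^1$-torsor
over $G$.

\medskip
(iii) The stated maps split the complex $\Omega^\times$ of $P_{R[\eps]}$ as the
direct sum of the complexes $\Omega^\times$ and $\Omega^\bullet$ of $P_R$. Thus
\[
\HH^1(P_{R[\eps]},\Omega^\times)=
\HH^1(P_R,\Omega^\times)\oplus\big(H^1_{DR}(U)\otimes R\big).
\]
The \'etale $k[\eps]$-algebras are the $R[\eps]$ with $R$ \'etale over $k$, and
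the second summand is already a sheaf in $R$. So it is the tangent space of
$\Pic^\natural_{P,D}$ at the origin. This is $\Lie E$, because $G$ is open in
$\Pic_P$. By (ii), $\ker(\Lie E\to\Lie G)$ is the image of
$\HH^1(P,\Omega^{\ge1})$, which is $F^1$. \qed

\end{document}
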